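# An Optimal Prime Numbering of the Mass Spectrum of Mesons and Baryons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ng approximated hadron masses by an integer label times a rate near 45 MeV for mesons or 72 MeV for baryons, and found many of the labels to be prime. We show that all the labels can be prime and ordered by mass, with fewer rates and a smaller worst relative error. We determine the shortest ranges of integer rates that suffice, and the largest single rate that can replace all the others. We also find the exact worst error of such numberings on arbitrary real masses. It follows that the existence of prime labels at this accuracy is explained by the spacing of the primes.

## 1 Introduction

In this paper we number the mesons and baryons by primes alone, and we determine how economically this can be done.

Ng [1] writes a mass as $M\approx n\times r$, where $n$ is an integer label and the rate $r$ is chosen for each particle. Many of the labels are prime, but many are composite. In [2] additive corrections improve the fit and make the labels of all strange mesons prime, while other labels remain composite. In [3] the prime labels of the lightest multiplets are interpreted by knots. The product formula, the idea of prime labels and our labels for the two lightest meson nonets are due to Ng.

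Let us fix the terms of comparison. Masses and rates are in MeV. The *error* of $n\times r$ at $M$ is $|nr-M|/M$. A numbering is *ordered* if the label never decreases as the mass increases. We use the nominal masses tabulated in [1, 2] and the $J/\psi$ and $\Upsilon$ masses in the text of [1]. The earlier errors are taken from the first computed mass tabulated for each particle.

| Numbering | Rates | All labels prime | Worst error |
|---|---|---|---|
| Mesons, [1] | the 15 integers 38–52 | no | $1/68\approx1.47\%$ |
| Mesons, [2] | integers 40–53, with additive corrections | no | $9/980\approx0.918\%$ |
| Mesons, Theorem 1 | 8 integers | yes | $17/1500\approx1.13\%$ |
| Mesons, Corollary | 10 real numbers | yes | $<0.885\%$ |
| Baryons, [1] | 20 integers in 64–84 | no | $12/1690\approx0.710\%$ |
| Baryons, Theorem 2 | 18 integers | yes | $13/1930\approx0.674\%$ |
| Baryons, Corollary | 18 real numbers | yes | $<0.644\%$ |
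| All hadrons of [1], Theorem 4 | one real number | yes | $1/68$ |

The comparison concerns the worst error. We claim no improvement of the mean error.

Let us begin with the mesons. The lightest ones take the labels $3,11,13,17,19,23$. The first composite label of [1] is $26$, for $h_1(1170)$, and here we use $29\times40=1160$. Each entry of the following table gives a rate, the product in parentheses, and the masses assigned to that product.

| Label | Rate (product): meson masses |
|---|---|
| **3** | 45 (135): 135 |
| **11** | 45 (495): 494, 498 |
| **13** | 42 (546): 549 |
| **17** | 45 (765): 770; 46 (782): 783 |
| **19** | 47 (893): 892, 896 |
| **23** | 42 (966): 958; 43 (989): 980; 44 (1012): 1020 |
| **29** | 40 (1160): 1170; 43 (1247): 1235, 1260; 44 (1276): 1270, 1285; 45 (1305): 1295, 1300 |
| **31** | 43 (1333): 1320; 44 (1364): 1370; 45 (1395): 1380, 1400, 1405, 1410; 46 (1426): 1420, 1430, 1440; 47 (1457): 1450, 1460 |
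| **37** | 40 (1480): 1475; 41 (1517): 1500, 1510, 1525; 42 (1554): 1565; 43 (1591): 1580, 1600 |
| **41** | 40 (1640): 1640, 1645, 1650; 41 (1681): 1670, 1680, 1690, 1700; 42 (1722): 1710; 43 (1763): 1760, 1770, 1775, 1780; 44 (1804): 1800, 1810, 1820; 45 (1845): 1830, 1850; 46 (1886): 1870; 47 (1927): 1910 |
| **43** | 45 (1935): 1950; 46 (1978): 1980; 47 (2021): 2000, 2010, 2020, 2040 |
| **47** | 44 (2068): 2045, 2050, 2060; 45 (2115): 2100; 46 (2162): 2145, 2150; 47 (2209): 2200 |
| **53** | 42 (2226): 2220, 2225, 2250; 43 (2279): 2300; 44 (2332): 2320, 2340, 2350; 45 (2385): 2360, 2380; 46 (2438): 2440, 2450; 47 (2491): 2500, 2510 |
| **59** | 45 (2655): 2680; 46 (2714): 2710 |
| **61** | 45 (2745): 2750 |
| **67** | 44 (2948): 2979; 46 (3082): 3096, 3100 |
| **71** | 46 (3266): 3250 |
| **73** | 47 (3431): 3415 |
| **79** | 44 (3476): 3510; 45 (3555): 3526, 3556 |
| **83** | 43 (3569): 3594; 44 (3652): 3686 |
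| **89** | 42 (3738): 3770; 43 (3827): 3836; 45 (4005): 4040 |
| **97** | 43 (4171): 4160; 46 (4462): 4415 |
| **211** | 45 (9495): 9460 |
| **223** | 45 (10035): 10023 |
| **227** | 46 (10442): 10350 |
| **229** | 46 (10534): 10570 |

**Theorem 1.** *The rates $40,\dots,47$ give an ordered prime numbering of the mesons of [1, 2] that uses every prime from 11 to 97. Its worst error is $17/1500$, the least possible with prime labels and these rates. With prime labels, no seven consecutive integer rates in $[38,53]$ achieve even the error $1/68$ of [1].*

*Proof.* The table gives the numbering. Its three largest errors are $17/1500$, $23/2045$ and $19/1700$. The available products on either side of $1500$ are $1480$ and $1517$, so the largest error cannot be reduced.

For five of the masses we list every product of a prime and an integer in $[38,53]$ that has error at most $1/68$.

| Mass | Products |
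|---|---|
| 135 | $3\times45$ |
| 1170 | $23\times51,\ 29\times40,\ 31\times38$ |
| 1235 | $23\times53,\ 29\times42,\ 29\times43,\ 31\times40$ |
| 1420 | $29\times49,\ 31\times46,\ 37\times38$ |
| 1450 | $29\times50,\ 31\times47,\ 37\times39$ |

By the first two rows, seven consecutive rates must be 39–45, 40–46 or 45–51. These fail at $1420$, $1450$ and $1235$ respectively. ∎

Let us turn to the baryons. The worst error in [1] is $12/1690$, from the product $23\times74$. The nucleon keeps its label $13$, and we continue as follows.

| Label | Rate (product): baryon masses |
|---|---|
| **13** | 72 (936): 939 |
| **17** | 66 (1122): 1115; 70 (1190): 1193; 72 (1224): 1232 |
| **19** | 69 (1311): 1317; 73 (1387): 1385; 74 (1406): 1405; 76 (1444): 1440; 78 (1482): 1480; 80 (1520): 1520; 81 (1539): 1530, 1535, 1540; 82 (1558): 1550, 1560; 83 (1577): 1580 |
| **23** | 70 (1610): 1600, 1620; 71 (1633): 1630; 72 (1656): 1650, 1660; 73 (1679): 1670, 1672, 1675, 1680, 1690; 74 (1702): 1700, 1710; 75 (1725): 1720; 76 (1748): 1750; 77 (1771): 1775; 78 (1794): 1800; 79 (1817): 1810, 1820; 80 (1840): 1830, 1840; 82 (1886): 1880, 1890; 83 (1909): 1900, 1905, 1910 |
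| **29** | 66 (1914): 1915, 1920; 67 (1943): 1930, 1940, 1950; 69 (2001): 1990, 2000; 70 (2030): 2020, 2030; 71 (2059): 2070; 72 (2088): 2080, 2100; 73 (2117): 2110, 2120; 74 (2146): 2150 |
| **31** | 70 (2170): 2160; 71 (2201): 2190, 2200; 72 (2232): 2220; 73 (2263): 2250; 74 (2294): 2300; 75 (2325): 2325; 76 (2356): 2350, 2370; 77 (2387): 2380, 2400; 78 (2418): 2420; 79 (2449): 2455; 80 (2480): 2470; 81 (2511): 2500 |
| **37** | 70 (2590): 2585, 2600; 71 (2627): 2620; 73 (2701): 2700; 74 (2738): 2750; 76 (2812): 2800; 77 (2849): 2850 |
| **41** | 72 (2952): 2950; 73 (2993): 3000; 74 (3034): 3030 |
| **43** | 74 (3182): 3170; 75 (3225): 3230 |
| **47** | 69 (3243): 3245 |
| **53** | 70 (3710): 3690; 71 (3763): 3755 |

**Theorem 2.** *The rates $66,\dots,83$ give an ordered prime numbering of the baryons of [1] whose labels are exactly the primes from 13 to 53. Its worst error is $13/1930$, the least possible with prime labels and these rates. Any range of consecutive integer rates in $[64,84]$ that achieves the error $12/1690$ with prime labels contains $66,\dots,83$.*

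*Proof.* The three largest errors in the table are $13/1930$, $11/1690$ and $8/1232$. The available products on either side of $1930$ are $1914$ and $1943$, so the largest error cannot be reduced. With rates in $[64,84]$ and error at most $12/1690$, the only product for $1115$ is $17\times66$, and the only product for $1900$ is $23\times83$. ∎

Let us now pass from these lists to arbitrary real masses. We use two published facts about consecutive primes $p<q$.

**(P1)** By the table of first occurrences of prime gaps [4], $q-p$ is at most $6,14,18,22,34$ when $p$ is less than $89,523,887,1327,9551$ respectively.

**(P2)** For $x\ge3275$ there is a prime in $(x,\ x+x/(2\ln^2x)]$, by Dusart [5]. Hence $q/p<1.0077$ for $p\ge3275$.

Let $\mu_s$ be the largest ratio $q/p$ with $p\ge s$. These facts give $q/p<37/31$ for $p\ge37$. Inspection of the smaller primes then gives
$$\mu_{11}=\mu_{13}=\frac{17}{13},\qquad \mu_{17}=\mu_{19}=\mu_{23}=\frac{29}{23},\qquad \mu_{29}=\mu_{31}=\frac{37}{31}.$$

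We also use the increasing function $f(x)=(x-1)/(x+1)=\tanh(\tfrac12\ln x)$. For $0<u<v$ we have
$$\max_{u\le M\le v}\ \frac{\min(M-u,\ v-M)}{M}=f(v/u).\tag{1}$$
Indeed $(M-u)/M$ increases, $(v-M)/M$ decreases, and they agree at the midpoint.

**Theorem 3.** *Let $s$ be a prime with $11\le s\le31$, and allow all primes $p\ge s$ as labels. For positive rates $r_1<\dots<r_K$, let $E$ be the least possible worst error over all real $M\ge sr_1$.*

*(a) For the integer rates $a,a+1,\dots,b$ with $16\le a<b$,*
$$E=\max\left\{\frac1{2a+1},\ \frac{\mu_sa-b}{\mu_sa+b}\right\}.$$

*(b) For the rates $r_j=r_1\mu_s^{(j-1)/K}$,*
$$E\le\tanh\frac{\ln\mu_s}{2K}.$$
*If $s=13$, $23$ or $31$, then no choice of $K$ real rates makes $E$ smaller than this bound.*

*Both upper bounds are achieved by ordered numberings in which every prime $p\ge s$ occurs.*

*Proof.* Take any unbounded sequence of labels $n_1<n_2<\cdots$ with $n_{i+1}/n_i\le\mu$, and put
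$$\gamma=\max\left\{\frac{r_2}{r_1},\dots,\frac{r_K}{r_{K-1}},\ \frac{\mu r_1}{r_K}\right\}.$$
For each $i$, keep those products $n_ir_j$ that are less than $n_{i+1}r_1$. Listed first by $i$ and then by $j$, the kept products form a strictly increasing unbounded sequence. Every label occurs, because $n_ir_1$ is kept.

Two successive kept products with the same label have ratio at most $\gamma$. Now let $n_ir_j$ be the last one with label $n_i$, so that its successor is $n_{i+1}r_1$.

- If $j<K$, then $n_{i+1}r_1\le n_ir_{j+1}$, and the ratio is at most $r_{j+1}/r_j$.
- If $j=K$, the ratio is at most $\mu r_1/r_K$.

Thus every successive ratio is at most $\gamma$. Assign to each $M\ge n_1r_1$ its nearest kept product, taking the lower one in a tie. This numbering is ordered, and (1) gives
$$\text{error}\le f(\gamma).\tag{2}$$
For the primes $p\ge s$ we have $\gamma=\max\{(a+1)/a,\ \mu_sa/b\}$ in (a), and $\gamma=\mu_s^{1/K}$ in (b). This proves the upper bounds.

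For the lower bound in (a), no product lies strictly between $sa$ and $s(a+1)$, since any larger label gives at least $(s+2)a\ge s(a+1)$. So (1) gives $E\ge1/(2a+1)$. Next take consecutive primes $q>p\ge s$ with $q/p=\mu_s$. If $pb<qa$, no product lies strictly between $pb$ and $qa$, and so $E\ge f(\mu_sa/b)$. If $pb\ge qa$, this last quantity is not positive and the inequality is trivial.

For the lower bound in (b), the prime following $s=13,23,31$ is $q=\mu_ss$. Only the label $s$ gives products in $[sr_1,qr_1)$, so there are at most $K$ of them. They divide $[sr_1,qr_1]$ into at most $K$ intervals. One of these has endpoint ratio at least $\mu_s^{1/K}$, and (1) completes the proof. ∎

**Corollary.** *The ten rates $r_j=40\,(37/31)^{(j-1)/10}$ give an ordered prime numbering of all the listed mesons and of every real $M\ge1160$, with error below $0.885\%$. The eighteen rates $r_j=65\,(29/23)^{(j-1)/18}$ do the same for the nucleon and every real $M\ge1105$, with error below $0.644\%$.*

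*Proof.* Apply Theorem 3(b) with $s=29$ and $s=17$, using $\tanh x<x$, $\ln(37/31)<0.177$ and $\ln(29/23)<0.23181$.

For the lighter listed particles keep the labels $p$ of the tables. Except for $M=892$ and $896$, the quotient $M/p$ lies between two successive rates, so (1) gives the same bound. For these two masses the product $19r_{10}\approx891.2$ has error below $0.6\%$. ∎

The meson bound improves on [2] with fewer rates, no additive corrections and no composite labels. The baryon bound improves on [1] even if we select the best of the alternative products printed there, whose worst error is $8/1232\approx0.649\%$. Above the stated thresholds, both bounds also hold for revised masses and for every hadron discovered later.

Let us consider what a prime label can then signify. By Theorem 3(a), the integer rates $45\pm6$ give *every* real $M\ge429$ a prime label with error at most $1/79$. This range of rates is narrower than that of [1], and the error is smaller than its worst meson error.

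Moreover, the even numbers $s-1,s+1,\dots$ have successive ratios at most $(s+1)/(s-1)<\mu_s$. By (2), they satisfy the upper bounds of Theorem 3 as well. If we do not require order, we can therefore make any chosen set of masses above the threshold prime and all the others composite, within the same error bound. The existence of a prime label at this accuracy cannot distinguish stable from unstable hadrons.

Finally, let us remove the freedom to choose a rate for each particle. By (1) and (P2), every sufficiently small rate numbers a finite list by primes to any given accuracy. The question is how large a common rate can be.

**Theorem 4.** *The largest single rate that gives all the mesons and baryons of [1] prime labels with error at most $1/68$ is*
$$r_*=\frac{69\cdot1193}{68\cdot331}=3.65723\ldots\ \text{MeV}.$$

*Proof.* We first show that $r_*$ works. The masses of [1] below $1232$ are as follows, with the last two columns rounded.

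| $M$ | $p$ | $\lvert pr_*-M\rvert$ | $M/68$ |
|---|---|---|---|
| 135 | **37** | 0.32 | 1.99 |
| 494 | **137** | 7.04 | 7.26 |
| 549 | **151** | 3.24 | 8.07 |
| 770 | **211** | 1.68 | 11.32 |
| 783 | **211** | 11.32 | 11.51 |
| 892 | **241** | 10.61 | 13.12 |
| 939 | **257** | 0.91 | 13.81 |
| 958 | **263** | 3.85 | 14.09 |
| 980 | **269** | 3.80 | 14.41 |
| 1020 | **277** | 6.95 | 15.00 |
| 1115 | **307** | 7.77 | 16.40 |
| 1170 | **317** | 10.66 | 17.21 |
| 1193 | **331** | 17.54 | 17.54 |

The last row is an exact equality. All the remaining masses exceed $331r_*$.

By (1), a mass between $pr_*$ and $qr_*$, for consecutive primes $p<q$, has error at most $1/68$ whenever $q-p\le2p/67$. This condition holds for $p\ge607$ by (P1) and (P2). It holds for $p=331$, where the gap is $6$. For $337\le p\le601$ the gaps are at most $10$, apart from the gaps $12$ after $467$ and $509$ and the gap $18$ after $523$. So for $p\ge331$ the condition fails only at $p=523$.

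The listed masses between $523r_*\approx1912.73$ and $541r_*\approx1978.56$ are $1915$, $1920$, $1930$, $1940$ and $1950$. The first four take the label $523$ and the last takes $541$, because
$$1940-523r_*<27.3<\frac{1940}{68},\qquad 541r_*-1950<28.6<\frac{1950}{68}.$$

Now suppose that some $r>r_*$ works. Each mass $M$ and its label $p$ satisfy $\frac{67}{68}M\le pr\le\frac{69}{68}M$. Any two such pairs therefore satisfy
$$\frac{67}{69}\cdot\frac{pM'}{M}\ \le\ p'\ \le\ \frac{69}{67}\cdot\frac{pM'}{M}.\tag{3}$$
The label of the pion is less than $137/r_*<38$. For each pion label up to $29$, (3) confines the label of another meson to an interval containing no prime.

| Pion label | $M'$ | Interval containing $p'$ |
|---|---|---|
| 2 | 494 | (7.1, 7.6) |
| 3 | 549 | (11.8, 12.6) |
| 5 | 494 | (17.7, 18.9) |
| 7 | 494 | (24.8, 26.4) |
| 11 | 549 | (43.4, 46.1) |
| 13 | 783 | (73.2, 77.7) |
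| 17 | 958 | (117.1, 124.3) |
| 19 | 1020 | (139.3, 147.9) |
| 23 | 549 | (90.8, 96.4) |
| 29 | 549 | (114.5, 121.5) |

If the pion label is $31$, then (3) puts the label of $549$ in $(122.4,129.9)$ and the label of $892$ in $(198.8,210.95)$. These labels must be $127$ and $199$. But (3) with $M=549$ and $p=127$ requires the label of $892$ to exceed $200$, a contradiction.

If the pion label is $37$, then the label of $494$ exceeds $131.4$, so it is at least $137$. Hence $r\le69\cdot494/(68\cdot137)<3.659$. This gives
$$317r<1160<\frac{67}{68}\cdot1193,\qquad 331r>331r_*=\frac{69}{68}\cdot1193.$$
Since $317$ and $331$ are consecutive primes, $\Sigma(1193)$ has no label. This excludes the last case. ∎

In particular, no fixed rate near $45$ or $72$ makes all the labels prime at this accuracy. We attach no physical meaning to $r_*$. It depends on the list, and it ceases to work if $K^*(892)$ is replaced by the neutral $K^*(896)$.

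In conclusion, the partly prime numberings of [1, 2] can be replaced by ordered, entirely prime numberings with fewer rates and smaller worst errors, and Theorems 1–4 give sharp limits for such numberings. Rules using ordinary integer multiples of a mass unit go back to Nambu [6] and were developed by Koschmieder, Palazzi and Mac Gregor [7–9]. They are different hypotheses, which we have not tested. The need to compare such fits with what arbitrary data would give is an old point in statistics [10], and Theorem 3 makes this comparison exact for the worst error of prime labels. Our numberings take the masses as input. They do not predict masses, and they do not improve on dynamical calculations such as lattice QCD [11].

## References

[1] S. K. Ng, *A computation of the mass spectrum of mesons and baryons*, arXiv:hep-ph/0208098.

[2] S. K. Ng, *On a classification of mesons*, arXiv:hep-ph/0212334.

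[3] S. K. Ng, *On a knot model of mesons and baryons*, arXiv:hep-th/0210024.

[4] L. J. Lander and T. R. Parkin, *On first appearance of prime differences*, Math. Comp. **21** (1967) 483–488.

[5] P. Dusart, *Autour de la fonction qui compte le nombre de nombres premiers*, thesis, Université de Limoges (1998).

[6] Y. Nambu, *An empirical mass spectrum of elementary particles*, Prog. Theor. Phys. **7** (1952) 595.

[7] E. L. Koschmieder, *The masses of the mesons and baryons. Part I. The integer multiple rule*, arXiv:hep-ph/0002179.

[8] P. Palazzi, *Particles and shells*, arXiv:physics/0301074.

[9] M. H. Mac Gregor, *Electron generation of leptons and hadrons with reciprocal α-quantized lifetimes and masses*, arXiv:hep-ph/0506033.

[10] S. R. Broadbent, *Quantum hypotheses*, Biometrika **42** (1955) 45–57.

[11] S. Dürr et al., *Ab initio determination of light hadron masses*, Science **322** (2008) 1224–1227.
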